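\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\title[Unramified case of the Colliot-Th\'el\`ene conjecture]{A short proof of the unramified case of the Colliot-Th\'el\`ene conjecture on quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{\mathcal O}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Xb}{\overline X}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Panin and Gaidai-Turlov showed that, over a semilocal domain essentially smooth over a discrete valuation ring containing $1/2$, a nondegenerate quadratic form is isotropic as soon as it is isotropic over the fraction field. We give a short proof, valid over any Dedekind base containing $1/2$. Its geometric part consists of one Galois twist of a normal compactification and one residual intersection lemma, applied twice. It needs neither alterations nor an analysis of nonreduced fibers.
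\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main result of Panin and Gaidai-Turlov \cite{PGT26}, the unramified case of the following conjecture from \cite{CT79}. A quadratic form over a ring is called \emph{isotropic} if it vanishes on a unimodular vector.

\begin{conjecture}[Colliot-Th\'el\`ene]\label{conj}
Suppose that $\OO$ is a regular semilocal domain containing $1/2$, with fraction field $K$, and that $q$ is a nondegenerate quadratic form over $\OO$. If $q$ is isotropic over $K$, then it is isotropic over $\OO$.
\end{conjecture}

\begin{theorem}\label{main}
Let $R$ be a Dedekind domain or a field, with $2\in R^\times$. Then Conjecture~\ref{conj} holds for every semilocal domain $\OO$ that is essentially smooth over $R$.
\end{theorem}

When $R$ is a discrete valuation ring, this is \cite[Theorem 1.2]{PGT26}. The usual limit argument extends it as follows.

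\begin{corollary}\label{cor}
For $R$ as above, Conjecture~\ref{conj} holds for every regular semilocal domain $\OO$ that is flat and geometrically regular over $R$. In particular, it holds for unramified regular local rings containing $1/2$.
\end{corollary}
\begin{proof}
Choose $0\neq v\in\OO^r$ with $q(v)=0$. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $\OO$ is a filtered colimit of smooth $R$-algebras. So $q$ and $v$ come from a nondegenerate form $q_0$ and a vector $v_0$ with $q_0(v_0)=0$ over a smooth $R$-algebra $A$. Passing to a direct factor, we may take $A$ to be a domain. Let $\OO_0$ be its semilocalization at the preimages of the maximal ideals of $\OO$. Since $v_0\ne0$, Theorem~\ref{main} shows that $q_0$ is isotropic over $\OO_0$, and hence $q$ is isotropic over $\OO$.
\end{proof}

The conjecture was first studied for rings containing a field \cite{Pan09, PP10, PP16b}, and Pfister forms in mixed characteristic were considered in \cite{PT24}. Two proofs of Theorem~\ref{main} for a discrete valuation ring are available. The proof in \cite{PGT26} finds a one-generated algebra of odd degree over which $q$ is isotropic. To do so it controls the nilpotents in the closed fibers of a compactification. This calls for a transfinite passage to a perfect residue field, a criterion for one-generation, and ramified covers built from uniformizers. More recently, Tursunbaev \cite{Tur26} proved Conjecture~\ref{conj} in full, including the ramified case, which we do not reach. His proof starts from Gabber's theorem on alterations of odd degree, and then lowers the dimension of the closed fibers by successive blow-ups.

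Our proof uses none of these tools. We normalize a projective space in the field obtained by adjoining square roots of the coefficients of $q$, and twist the result by the Galois group (Lemma~\ref{twist}). All we need from normality is that, at the generic points of the fibers, the scheme is a local complete intersection and a rational isotropic line extends. Geometric Lemma~\ref{link} then trades the diagonal section for a complete intersection algebra of odd degree over which $q$ is isotropic. The same lemma, applied again, trades this algebra for an \'etale one. Like both earlier proofs, we finish with Springer's theorem in the form given by Gille and Neher.

\begin{theorem}[{\cite[Theorem 2.1]{GN21}}]\label{springer}
Suppose that $A$ is a semilocal ring containing $1/2$, and that $B$ is a finite locally free $A$-algebra of constant odd degree which is \'etale or generated by one element. A nondegenerate quadratic form over $A$ that becomes isotropic over $B$ is isotropic over $A$.
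\end{theorem}

Several ideas below are borrowed. Moving the diagonal inside a normal compactification, after equating two pullbacks of $q$ by square roots, is the strategy of \cite{PGT26}, which builds on \cite{OP01}. Extending a generic object over the points of codimension one, so that its bad locus is small in every fiber, is a device used in \cite{Ces22}. Lemma~\ref{link} is an instance of linkage \cite{PS74}. For a smooth ambient scheme it is essentially the zero-dimensional case of \cite[Lemma 2.1]{Tur26}, which goes back to \cite{PP10, PP16a}. Lemma~\ref{infinite} is \cite[Lemma 3.1]{Tur26}. What is new here is the twisted compactification of Lemma~\ref{twist} and the use of linkage on this possibly singular scheme. We prove all the lemmas in full.

We use the following conventions. We put $V=\Spec R$. ``Essentially smooth'' means a localization of a smooth algebra. The residue fields of a semilocal ring are those of its maximal ideals. If $U$ is a semilocal scheme and $s\in U$ is a closed point, we write $k(s)$ for the residue field and call $Y_s$ a closed fiber of the $U$-scheme $Y$. We often use that a nonempty closed subset of a proper $U$-scheme meets a closed fiber.

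\section{Reduction to the case of infinite residue fields}

For a semilocal ring $A$, let $A(t)$ be the localization of $A[t]$ at the set of polynomials that are nonzero modulo every maximal ideal $\mm$ of $A$. It is semilocal, with residue fields $(A/\mm)(t)$.

\begin{lemma}\label{infinite}
Let $q$ be a nondegenerate quadratic form over a semilocal ring $A$ containing $1/2$. If $q$ is isotropic over $A(t)$, then it is isotropic over $A$.
\end{lemma}
\begin{proof}
The form is isotropic over $A[t,1/g]$ for some $g$ that is nonzero modulo every $\mm$. Fix an odd number $e>\deg g$. For each $\mm$, choose a monic multiple $g_\mm\in(A/\mm)[t]$ of $g \bmod \mm$ of degree $e$. By the Chinese remainder theorem, there is a monic $h\in A[t]$ of degree $e$ that reduces to $g_\mm+1$ for every $\mm$. Then $g$ is a unit in $B=A[t]/(h)$, because it is a unit in each $B/\mm B$. So $q$ is isotropic over $B$, and Theorem~\ref{springer} applies.
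\end{proof}

\section{Auxiliary results}

A morphism of finite type between Noetherian schemes is \emph{syntomic} if it is flat and its fibers are local complete intersections \cite[Tag 01UB]{Stacks}. This property is stable under base change and can be checked after an \'etale covering of the base. The fibers of a syntomic morphism are Cohen--Macaulay, and its relative dimension is locally constant on the source. We recall three standard facts.

\begin{lemma}\label{synt}
Let $Y\to S$ be a morphism of finite type between Noetherian schemes, and let $D\subset Y$ be a closed subscheme finite over $S$.
\begin{enumerate}
\item If $S$ is regular and $Y$ is flat over $S$, then $Y$ is syntomic over $S$ near every point whose local ring is regular.
\item If $Y$ is syntomic over $S$ of relative dimension $n$ and $D$ is locally defined by $n$ equations, then $D$ is syntomic over $S$.
\item If $Y$ is smooth over $S$ of relative dimension $n$ and $D$ is syntomic over $S$, then $D$ is locally defined by $n$ equations.
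\end{enumerate}
\end{lemma}
\begin{proof}
(1) Embed a neighborhood of the point in $\Af^N_S$. The kernel of a surjection of regular local rings is generated by a regular sequence, so the embedding is regular near the point. A flat local complete intersection morphism is syntomic \cite[Tag 069K]{Stacks}.

(2) The fibers of $Y$ are Cohen--Macaulay, so the equations form a regular sequence on them. Hence $D$ is flat, and its fibers are local complete intersections.

(3) The ideal of the zero-dimensional local complete intersection $D_s$ in the smooth fiber $Y_s$ is locally generated by $n$ elements. Since $D$ is flat, Nakayama's lemma shows that lifts of these elements generate the ideal of $D$.
\end{proof}

\section{Geometric lemma}

\begin{lemma}\label{link}
Let $U=\Spec A$, where $A$ is a Noetherian semilocal domain with infinite residue fields, and let $Y$ be a projective $U$-scheme. Suppose that we are given
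\begin{itemize}
\item an open subscheme $W\subset Y$, dense in each closed fiber and syntomic over $U$ of relative dimension $n\geqslant1$;
\item a closed subscheme $D\subset Y$, finite and syntomic of odd degree over $U$, along which $Y$ is smooth over $U$.
\end{itemize}
Then $W$ contains a closed subscheme $D'$ that is finite and syntomic of odd degree over $U$. If $W$ is smooth over $U$, then $D'$ can be chosen \'etale over $U$.
\end{lemma}
\begin{proof}
Each closed fiber $Y_s$ has pure dimension $n$, and $\dim(Y_s-W_s)<n$. By Lemma~\ref{synt}(3), the ideal sheaf $\mathcal I$ of $D$ in $Y$ is locally generated by $n$ elements. Embed $Y$ in $\PP^N_U$, and let $I\subset A[T_0,\dots,T_N]$ be the homogeneous ideal of $D$. Fix an \emph{even} number $d$ such that $I$ is generated in degrees less than $d$.

Let $s\in U$ be a closed point, and put $E=I_d\otimes_Ak(s)$. We claim that a general tuple $f=(f_1,\dots,f_n)\in E^n$ has the following properties:
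\begin{enumerate}
\item[(i)] $f$ spans $\mathcal I(d)\otimes k(y)$ for every $y\in D_s$;
\item[(ii)] the zero scheme of $f$ on $Y_s-D_s$ is finite and lies in $W_s$;
\item[(iii)] if $W$ is smooth, this zero scheme is \'etale over $k(s)$.
\end{enumerate}
Since $k(s)$ is infinite, we may check this over its algebraic closure. Property (i) holds for general $f$ because $D_s$ is finite and each $\mathcal I(d)\otimes k(y)$ is a space of dimension at most $n$ spanned by $E$. The other two follow from the usual Bertini count. At a closed point $y\in Y_s-D_s$ some $g\in I_{d-1}$ does not vanish, so the forms $gT_0,\dots,gT_N$ span $\OO_{Y_s}(d)_y$ modulo $\mm_y^2$. Thus the condition $f(y)=0$ has codimension $n$ in $E^n$, and
\[
\Sigma=\{(y,f)\in (Y_s-D_s)\times E^n : f(y)=0\}
\]
has dimension at most $\dim E^n$. The part of $\Sigma$ where $y\notin W_s$ has dimension less than $\dim E^n$. If $W$ is smooth, so does the part where $y\in W_s$ and the differentials of the $f_i$ at $y$ are dependent. Hence a general fiber of $\Sigma\to E^n$ is finite and avoids these parts, which proves the claim.

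By the Chinese remainder theorem, there are $f_1,\dots,f_n\in I_d$ satisfying (i)--(iii) for all closed points $s$ at once. Let $Z\subset Y$ be their zero scheme. By (i) and Nakayama's lemma, $Z$ coincides with $D$ near the closed fibers of $D$, and hence near all of $D$. Therefore
\[
Z=D\sqcup D'
\]
for a closed subscheme $D'\subset Y$. It is proper over $U$, so by (ii) it is finite over $U$ and contained in $W$. By Lemma~\ref{synt}(2) it is syntomic over $U$. If $W$ is smooth, then $D'$ is \'etale over $U$ by (iii).

It remains to find the parity of $\deg D'$. A closed fiber $Y_s$ is Cohen--Macaulay at the points of $Z_s$, so the Koszul complex of $f_1,\dots,f_n$ on $Y_s$ resolves $\OO_{Z_s}$. This gives B\'ezout's formula
\[
\deg D+\deg D'=\sum_{i=0}^n(-1)^i\binom ni\chi\bigl(\OO_{Y_s}(-id)\bigr)=d^{\,n}\deg Y_s .
\]
The right-hand side is even, so $\deg D'$ is odd.
\end{proof}

\section{Proof of Theorem \ref{main}}

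The ring $\OO(t)$ is again a semilocal domain essentially smooth over $R$. By Lemma~\ref{infinite}, we may therefore assume that the residue fields of $\OO$ are infinite and that $\Omega_{\OO/R}$ has rank $n\geqslant1$. Put $U=\Spec\OO$. As $\OO$ is semilocal and contains $1/2$, we can write $q=\sum_{k=1}^r a_kT_k^2$ with $a_k\in\OO^\times$. By assumption there is a nonzero $v\in K^r$ with $q(v)=0$; in particular, $r\geqslant2$. Let $Q\subset\PP^{r-1}_U$ be the quadric $q=0$, which is smooth over $U$.

\begin{lemma}\label{twist}
There exist a projective $U$-scheme $Y$, a section $\Delta\colon U\to Y$, and an open subscheme $W\subset Y$ such that
\begin{enumerate}
\item $Y$ is smooth over $U$ along $\Delta(U)$;
\item $W$ is dense in each fiber of $Y$ and syntomic over $U$ of relative dimension $n$;
\item there is a $U$-morphism $\varphi\colon W\to Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
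\emph{The compactification.} For a maximal ideal $\mm$ and $x\in\OO$, the class of $dx$ modulo $\mm$ depends only on $x$ modulo $\mm^2$. So the Chinese remainder theorem gives $x_1,\dots,x_n\in\OO$ whose differentials form a basis of $\Omega_{\OO/R}$. Write $U$ as a localization of an integral smooth affine $V$-scheme $X$. After shrinking $X$, the $a_k$ are units on $X$ and the $x_i$ define an \'etale morphism $X\to\Af^n_V$.

Let $X'$ be a connected component of the finite \'etale cover of $X$ given by $b_k^2=a_k$, $1\leqslant k\leqslant r$. It is a Galois cover of $X$, and its group $G\subset\{\pm1\}^r$ acts by changing the signs of the $b_k$. Let $\Xb$ be the normalization of $\PP^n_V$ in the function field of $X'$. The field extension is separable, so $\Xb$ is finite over $\PP^n_V$. The group $G$ acts on $\Xb$ over $\PP^n_V$, and by Zariski's Main Theorem $X'$ is a $G$-stable open subscheme of $\Xb$. Being integral and dominant over $V$, the scheme $\Xb$ is flat over $V$.

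Let $G$ act on the quadric $Q_0=\{\sum T_k^2=0\}\subset\PP^{r-1}_V$ by the same sign changes. Since $\sum(b_kv_k)^2=q(v)=0$ and $G$ fixes $v$, we have a $G$-equivariant rational map
\[
w=[\,b_1v_1:\dots:b_rv_r\,]\colon \Xb\dashrightarrow Q_0 .
\]
Let $X^\circ\subset\Xb$ be the largest open subset on which $w$ is defined and $\Xb$ is syntomic over $V$. It is $G$-stable, and its relative dimension is $n$, since it is irreducible. Let $\theta$ be a generic point of a fiber of $\Xb\to V$. The local ring of $\Xb$ at $\theta$ is normal of dimension at most one, so it is a field or a discrete valuation ring. Hence $w$ is defined at $\theta$, because $Q_0$ is proper, and $\Xb$ is syntomic near $\theta$ by Lemma~\ref{synt}(1). Thus $X^\circ$ is dense in each fiber of $\Xb\to V$.

\emph{The twist.} Put $U'=X'\times_XU$, a Galois cover of $U$ with group $G$. Let $G$ act diagonally on $\Xb\times_VU'$. This scheme is finite over $\PP^n_{U'}$, and the action is a descent datum for the Galois cover $\PP^n_{U'}\to\PP^n_U$. So the quotient $Y=(\Xb\times_VU')/G$ is finite over $\PP^n_U$, hence projective over $U$, and
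\[
Y\times_UU'\cong\Xb\times_VU'.
\]
The graph $U'\to X'\times_VU'$ of the projection $U'\to X'$ is $G$-equivariant, so it descends to a section $\Delta\colon U\to Y$. The $G$-stable open subscheme $X^\circ\times_VU'$ descends to an open subscheme $W\subset Y$. Properties (1) and (2) can be checked after base change to $U'$. There they follow from the smoothness of $X'$ over $V$ and the properties of $X^\circ$ proved above.

Finally, $\sum a_k(T_k/b_k)^2=\sum T_k^2$, so the formula
\[
(x,u)\longmapsto\bigl[\,w_1(x)/b_1(u):\dots:w_r(x)/b_r(u)\,\bigr]
\]
defines a $U$-morphism $X^\circ\times_VU'\to Q$. An element of $G$ multiplies the homogeneous coordinate $w_k(x)$ and the unit $b_k(u)$ by the same sign. Hence this morphism is $G$-invariant, and it descends to $\varphi\colon W\to Q$.
\end{proof}

Apply Lemma~\ref{link} to $Y$, $W$ and the subscheme $\Delta(U)$, which has degree one. We get a closed subscheme $D_1\subset W$, finite and syntomic of odd degree over $U$. Choose a closed embedding $D_1\subset\PP^N_U$ with $N\geqslant1$. Together with $\varphi$, it embeds $D_1$ as a closed subscheme of the smooth projective $U$-scheme $M=Q\times_U\PP^N_U$.

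Now apply Lemma~\ref{link} to $D_1\subset M$, with $M$ in the role of both $Y$ and $W$. We get a closed subscheme $D_2=\Spec B\subset M$, finite and \'etale of odd degree over $U$. The projection $D_2\to Q$ is a $B$-point of $Q$. Since $B$ is semilocal, this point is given by a unimodular vector in $B^r$ on which $q$ vanishes. By Theorem~\ref{springer}, $q$ is isotropic over $\OO$. \qed

\begin{thebibliography}{PGT26}

\bibitem[\v Ces22]{Ces22}
K.~\v Cesnavi\v cius, \emph{Grothendieck--Serre in the quasi-split unramified case}, Forum Math. Pi \textbf{10} (2022), e9.

\bibitem[CT79]{CT79}
J.-L. Colliot-Th\'el\`ene, \emph{Formes quadratiques sur les anneaux semi-locaux r\'eguliers}, M\'em. Soc. Math. France \textbf{59} (1979), 13--31.

\bibitem[GN21]{GN21}
P.~Gille and E.~Neher, \emph{Springer's odd degree extension theorem for quadratic forms over semilocal rings}, Indag. Math. \textbf{32} (2021), 1290--1310.

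\bibitem[OP01]{OP01}
M.~Ojanguren and I.~Panin, \emph{Rationally trivial hermitian spaces are locally trivial}, Math. Z. \textbf{237} (2001), 181--198.

\bibitem[Pan09]{Pan09}
I.~Panin, \emph{Rationally isotropic quadratic spaces are locally isotropic}, Invent. Math. \textbf{176} (2009), 397--403.

\bibitem[PGT26]{PGT26}
I.~Panin and I.~Gaidai-Turlov, \emph{Unramified case of Colliot-Th\'el\`ene conjecture on quadratic forms}, preprint (2026), arXiv:2611.10978.

\bibitem[PP10]{PP10}
I.~Panin and K.~Pimenov, \emph{Rationally isotropic quadratic spaces are locally isotropic: II}, Doc. Math., Extra Volume: Andrei A. Suslin's Sixtieth Birthday (2010), 515--523.

\bibitem[PP16a]{PP16a}
I.~Panin and K.~Pimenov, \emph{A variant of the Levine--Morel moving lemma}, J. Math. Sci. (N.Y.) \textbf{219} (2016), 595--597.

\bibitem[PP16b]{PP16b}
I.~Panin and K.~Pimenov, \emph{Rationally isotropic quadratic spaces are locally isotropic. III}, St. Petersburg Math. J. \textbf{27} (2016), 1029--1034.

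\bibitem[PS74]{PS74}
C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem[PT24]{PT24}
I.~Panin and D.~Tyurin, \emph{Pfister forms and a conjecture due to Colliot-Th\'el\`ene in the mixed characteristic case}, Izv. Math. \textbf{88} (2024), 977--987.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tur26]{Tur26}
A.~Tursunbaev, \emph{The Colliot-Th\'el\`ene conjecture on the isotropy of quadratic forms}, preprint (2026), arXiv:2612.04284.

\end{thebibliography}

\end{document}
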